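\documentclass[12pt,reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PM}{\operatorname{PM}}
\newcommand{\IPPM}{\operatorname{IPPM}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\blk}{\operatorname{blk}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\level}{\operatorname{level}}
\newcommand{\bI}{\mathbf{I}}

\title[Signed counting of partition matrices: a short proof]{A short bijective proof for the signed counting of partition matrices}
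\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partition matrix, inversion sequence, sign-reversing involution, Motzkin path, bijection.}
\subjclass[2020]{05A05, 05A15, 05A19}

\begin{document}

\begin{abstract}
Chern and Fu proved that the signed number of partition matrices on $[n]$ is the number of inversion sequences of length $n$ in which only adjacent entries may be equal. We give a short, self-contained proof of this theorem and of its refinement. After cancellation, both sides split into classes that are counted by the same product. This yields the direct bijection that Chern and Fu asked for, and also a one-step proof of their theorem on Motzkin paths.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Write $[n]:=\{1,\ldots,n\}$. Partition matrices were introduced by Claesson, Dukes, and Kubitzke~\cite{CDK} as a matrix version of set partitions.

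\begin{definition}\label{def:pm}
A \emph{partition matrix} on $[n]$ is an upper-triangular $D\times D$ matrix of sets, for some $D\ge1$, such that
\begin{itemize}
\item the nonempty entries form a partition of $[n]$;
\item no row and no column consists of empty sets only;
\item the unions $C_1,\ldots,C_D$ of the columns are consecutive intervals of $[n]$, in increasing order.
\end{itemize}
The set of these matrices is $\PM_n$, and $\row(x)$ is the index of the row containing $x$.
\end{definition}

For instance, $\PM_{10}$ contains
\begin{equation}\label{eq:example}
\begin{pmatrix}
\{1,2,3\} & \{6,7\} & \varnothing\\
 & \{4,5\} & \{10\}\\
 & & \{8,9\}
\end{pmatrix}.
\end{equation}

An \emph{inversion sequence} of length $n$ is an integer sequence $e=(e_1,\ldots,e_n)$ with $0\le e_i<i$ for all $i$. Let $\bI_n$ be the set of these sequences, and let $\dist(e)$ be the number of distinct values of $e$. A bijection between $\PM_n$ and $\bI_n$ is given in \cite[Theorem~3]{CDK}.

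\subsection{Main result and motivation}

An \emph{inversion} of $P\in\PM_n$ is a pair $(i,j)$ of numbers in the same column with $i>j$ and $\row(i)<\row(j)$. With $\inv(P)$ the number of inversions, Chern and Fu~\cite{CF} studied
\[
S_n(q):=\sum_{P\in\PM_n}q^{\inv(P)},
\]
which is a Fishburn number at $q=0$ and is $n!$ at $q=1$. Their main theorem evaluates $S_n(-1)$, and their proof also keeps track of the \emph{semi-weight}
\[
v(P):=\sum_{d=1}^{D}\left\lceil |C_d|/2\right\rceil .
\]
Let $\bI_n(-,-,=)$ consist of the $e\in\bI_n$ having no indices $a<b<c$ with $e_a=e_c$. The following statement combines \cite[Theorems~1.4, 2.3 and 3.3]{CF}.

\begin{theorem}[Chern--Fu]\label{th:main}
For every $n\ge1$,
\begin{equation}\label{eq:main}
\sum_{P\in\PM_n}(-1)^{\inv(P)}z^{v(P)}=\sum_{e\in\bI_n(-,-,=)}z^{\dist(e)}.
\end{equation}
In particular, $S_n(-1)=|\bI_n(-,-,=)|$.
\end{theorem}

\begin{remark}
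The class $\bI_n(-,-,=)$ was considered by Martinez and Savage~\cite{MS}, and Cao, Jin, and Lin~\cite[Proposition~7.2]{CJL} expressed the right side of \eqref{eq:main} in Stirling numbers. The proof in \cite{CF}, the only earlier one we know, reduces the left side to a generating function for the dimension of partition matrices. It then uses the Eulerian distribution of the dimension, the Frobenius identity, and a computation with Stirling numbers to reach the formula of Cao, Jin, and Lin. The proof below needs none of these four ingredients and invokes no outside result.
\end{remark}

\subsection{Outline}

The proof has two steps.
\begin{enumerate}
\item Cancel terms on the left of \eqref{eq:main}, and record each surviving matrix as an inversion sequence with some marked values (Section~\ref{sec:improper}).
\item Fix the positions where the marked values occur for the last time, and count from left to right (Section~\ref{sec:proof}).
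\end{enumerate}
Step~(1) is a condensed form of known ideas. The involution and the halving of columns come from \cite[Theorem~2.3 and Lemma~3.2]{CF}, and the encoding applies the map of \cite{CDK} to the halved matrix. We prove all that we use. The new point is Step~(2), which replaces the whole analytic part of the original argument. Its method of counting is the familiar one for rooks on a Ferrers board \cite[Section~2.4]{Sta}.

Section~\ref{sec:motzkin} derives the Motzkin path theorem of \cite{CF} from the same encoding, and Section~\ref{sec:outlook} answers \cite[Question~5.7]{CF}. Neither is needed for Theorem~\ref{th:main}.

\section{Improper partition matrices}\label{sec:improper}

Cut each interval $C_d$, starting at its smallest element, into \emph{dominoes} $\{a,a+1\}$. If $|C_d|$ is odd, its largest element is left over as a \emph{singleton}. We call these pieces \emph{tiles} and number them in increasing order. Thus $P$ has $v(P)$ tiles.

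\begin{definition}
A domino is \emph{split} if its two elements lie in different rows. A partition matrix is \emph{improper} if it has no split domino. The improper matrices on $[n]$ form the set $\IPPM_n$.
\end{definition}

This agrees with \cite[Definition~2.1]{CF}, where $a$ is called a proper ascent or descent exactly when $\{a,a+1\}$ is a split domino.

\begin{lemma}\label{le:cancel}
The left side of \eqref{eq:main} equals $\sum_{P\in\IPPM_n}z^{v(P)}$.
\end{lemma}

\begin{proof}
If $P$ is not improper, exchange the elements of its first split domino $\{a,a+1\}$. The result is a partition matrix with the same tiles and the same split dominoes, so this is an involution preserving $v$. Every other number compares with $a$ as it does with $a+1$, while $(a+1,a)$ is an inversion in exactly one of the two matrices. Hence $\inv$ changes by one, and the two terms cancel.

Now let $P$ be improper, with an inversion $(i,j)$. Since $j$ is not the largest element of its column, it belongs to a domino $\{j,j'\}$. As $\row(j')=\row(j)>\row(i)$, we have $i\ne j'$, so $i>j'$ and $(i,j')$ is an inversion too. Inversions therefore come in pairs, and $P$ has sign $+1$.
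\end{proof}

\begin{definition}
A \emph{marked sequence} of length $k$ is a pair $(f,S)$ with $f\in\bI_k$ and $S\subseteq\{f_1,\ldots,f_k\}$.
\end{definition}

\begin{lemma}\label{le:encode}
The matrices in $\IPPM_n$ with $k$ tiles are in bijection with the marked sequences $(f,S)$ of length $k$ with $|S|=2k-n$.
\end{lemma}

\begin{proof}
Let $y_d$ be the number of tiles in the first $d-1$ columns, so that $0=y_1<\cdots<y_D<y_{D+1}=k$. Each tile lies in a single row, and we put
\begin{equation}\label{eq:encode}
f_i:=y_d\ \text{ if tile $i$ lies in row $d$},\qquad S:=\{y_d:|C_d|\text{ is odd}\}.
\end{equation}
Tile $i$ lies in column $d$ or later if and only if $i>y_d$. So upper triangularity says precisely that $f_i<i$ for all $i$. The absence of empty rows says precisely that all of $y_1,\ldots,y_D$ occur in $f$. There are $|S|$ singletons, whence $n=2k-|S|$.

Conversely, given $(f,S)$, list the values of $f$ as $0=y_1<\cdots<y_D$ and set $y_{D+1}:=k$. Give column $d$ the size $2(y_{d+1}-y_d)$, reduced by one if $y_d\in S$. This determines the tiles. Placing tile $i$ in the row $d$ with $f_i=y_d$ produces the unique improper matrix that satisfies \eqref{eq:encode}.
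\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

A sequence $e\in\bI_n$ lies in $\bI_n(-,-,=)$ if and only if each of its values occupies one position or two adjacent positions. We call these groups of positions the \emph{runs} of $e$. If $\dist(e)=k$, there are $k$ runs, and $2k-n$ of them have length one.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{le:cancel} and \ref{le:encode}, the coefficient of $z^k$ on the left of \eqref{eq:main} counts the marked sequences of length $k$ with $2k-n$ marked values. Fix $M\subseteq[k]$ with $|M|=2k-n$, and put $m_i:=|M\cap\{1,\ldots,i-1\}|$. We count two classes.

\smallskip
(a) \emph{Marked sequences $(f,S)$ of length $k$ in which $M$ is the set of positions of the last occurrences of the marked values.} Here $S=\{f_j:j\in M\}$, and the only condition on $f\in\bI_k$ is that $f_i\neq f_j$ whenever $j\in M$ and $j<i$. Choose $f_1,\ldots,f_k$ in turn. At step $i$ the $m_i$ forbidden values are distinct and lie in $\{0,\ldots,i-1\}$. This leaves $i-m_i$ choices.

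\smallskip
(b) \emph{Sequences $e\in\bI_n(-,-,=)$ with $k$ runs in which run $i$ has length one exactly when $i\in M$.} Run $i$ starts at position $2i-1-m_i$. Choose the values of the runs in turn. The value of run $i$ may be any of the $2i-1-m_i$ nonnegative integers below its starting position, except the $i-1$ values of the earlier runs, which are distinct and lie in that range. This again leaves $i-m_i$ choices.

\smallskip
Both classes thus have $\prod_{i=1}^k(i-m_i)$ members. Summing over $M$ shows that the coefficients of $z^k$ in \eqref{eq:main} agree.
\end{proof}

\begin{remark}\label{rmk:bijection}
The proof is a bijection: whenever $f_i$ is the $r$-th smallest choice in (a), give run $i$ the $r$-th smallest choice in (b). Together with \eqref{eq:encode}, this maps $\IPPM_n$ bijectively onto $\bI_n(-,-,=)$ and sends $v$ to $\dist$.
\end{remark}

\begin{example}
The matrix \eqref{eq:example} is improper. Its tiles $\{1,2\}$, $\{3\}$, $\{4,5\}$, $\{6,7\}$, $\{8,9\}$, $\{10\}$ lie in rows $1,1,2,1,3,2$, and $(y_1,y_2,y_3)=(0,2,4)$. Hence $f=(0,0,2,0,4,2)$, $S=\{0,4\}$ and $M=\{4,5\}$. The choices made in (a) have ranks $1,1,3,1,4,2$. The same ranks in (b) give
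\[
e=(0,0,1,1,4,4,2,7,5,5).
\]
\end{example}

\section{Nondecreasing improper partition matrices}\label{sec:motzkin}

A matrix $P\in\PM_n$ is \emph{nondecreasing} if $\row(1)\le\cdots\le\row(n)$. Let $\odd(P)$ count its entries of odd size, and let $\blk(P)$ count the blocks in its finest block-diagonal decomposition.

A \emph{Motzkin path} of length $n$ runs from $(0,0)$ to $(n,0)$ with steps $\mathrm U=(1,1)$, $\mathrm D=(1,-1)$, $\mathrm L=(1,0)$ and stays weakly above the $x$-axis. It is a \emph{Dyck path} if it has no step $\mathrm L$. The statistic $\level$ counts the steps $\mathrm L$, and $\comp$ counts the steps ending on the axis.

The next result is \cite[Theorem~4.7]{CF}, where it is proved through weighted Motzkin paths, once by continued fractions and once by a recursive bijection. We use instead the standard coding of Dyck paths, as in \cite[Proposition~9]{CDK}, and the well-known device of flattening peaks.

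\begin{theorem}[Chern--Fu]
For every $n\ge1$, the distribution of $(\blk,\odd)$ over the nondecreasing matrices in $\IPPM_n$ is that of $(\comp,\level)$ over the Motzkin paths of length $n$.
\end{theorem}

\begin{proof}
Under \eqref{eq:encode}, $P$ is nondecreasing if and only if $f$ is. Nondecreasing sequences $f\in\bI_k$ correspond to Dyck paths of length $2k$, with $f_i$ the number of steps $\mathrm D$ before the $i$-th step $\mathrm U$. That step $\mathrm U$ begins a peak $\mathrm{UD}$ exactly when $i$ is the last occurrence of the value $f_i$. So marking values amounts to marking peaks. Replace each marked peak by $\mathrm L$. This gives a Motzkin path of length $2k-|S|=n$, and the inverse map replaces each $\mathrm L$ by a marked peak.

An entry of $P$ has odd size exactly when it contains a singleton tile, so $\odd(P)=|S|=\level$. Flattening peaks preserves $\comp$. For the Dyck path, $\comp$ equals the number of steps leaving the axis, which is the number of $i$ with $f_i=i-1$. These are the indices $i=y_d+1$ for which the first tile of column $d$ lies in row $d$. As $P$ is nondecreasing, this happens exactly when all tiles in columns $d,\ldots,D$ lie in rows $d,\ldots,D$, that is, when a diagonal block starts at $d$. Hence $\blk(P)=\comp$.
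\end{proof}

\section{Outlook}\label{sec:outlook}

Remark~\ref{rmk:bijection} supplies the direct bijection sought in \cite[Section~5]{CF}. Question~5.7 there phrases the problem for two subclasses: the matrices in which $n$ lies in an entry of odd size, and the sequences whose last run has length one. A small adjustment covers this form as well.

In terms of $(f,S)$, the first condition says that the last column has odd size, or $\max f\in S$. The second says that $k\in M$, or $f_k\in S$. After applying \eqref{eq:encode}, keep $f$ and replace $S$ by its image under the transposition of the values $\max f$ and $f_k$ (the identity if they coincide). This involution preserves $|S|$ and exchanges the two conditions. Continuing as in Remark~\ref{rmk:bijection} gives a bijection between the two subclasses that sends $v$ to $\dist$.

Since dominoes account for the value at $q=-1$, one may ask about longer tiles.

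\begin{question}
Let $\zeta$ be a primitive $r$-th root of unity with $r\ge3$. Does cutting the columns into tiles of length $r$ lead to a description of $S_n(\zeta)$ by weighted inversion sequences whose values occupy runs of length at most $r$?
\end{question}

\end{document}
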